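\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\n}[1]{\lVert#1\rVert}
\newcommand{\nv}[1]{\lVert#1\rVert_{\mathrm{V}}}
\newcommand{\ee}{\varepsilon}

\title{Sharp Risk Bounds for Minimax Decision Trees}
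\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cyclic MinimaxSplit tree of Zhang and Luo (2025) cycles through the $d$ coordinates and cuts each cell so as to minimize the larger of the two child risks. We determine its worst-case rate of convergence in the depth $k$.

For atomless marginals, we prove an oracle inequality with leading constant one and remainder $\frac34(2^{-\lfloor k/d\rfloor}\nv{g}\var(Y))^{2/3}$. The comparison function $g$ need not be additive, and equality can occur for every $k$ and $d$. For classification, and for regression with non-degenerate noise, the exponent improves to $1$. We then remove every assumption on the covariates. The exponents $2/3$ and $1$ become $2\alpha/(2+\alpha)$ and $\alpha$, where $2^\alpha$ is the golden ratio. All four exponents are optimal, and the tree is consistent for every distribution.

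With $N$ samples, pruning improves the known rate $N^{-2/(3d+2)}$ to $N^{-2/(3d)}$, up to logarithms. We also disprove a conjecture of Zhang and Luo on the minimax and variance martingales.
\end{abstract}

\tableofcontents

\section{Introduction}

Decision trees are usually grown greedily, and the resulting partitions are hard to control. For CART \citep{breiman}, the general guarantee at depth $k$ is of order $1/k$ and concerns additive regression functions \citep{kt}. \citet{zhangma} obtain a bound of the same form for a covariance-based criterion. Exponential decay in the depth is known under the sufficient impurity decrease condition \citep{chi,mazumder}, which also underlies the pointwise rates of \citet{xucai}. Some restriction is necessary, because CART can fail on pure interactions \citep{tan}. Global empirical risk minimizers need no such condition \citep{xughosh}, but they are not greedy.

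\citet{zl} proposed a greedy rule designed to avoid the preference of CART for cuts near the boundary of a cell. Their \emph{cyclic MinimaxSplit} tree visits the coordinates in turn and minimizes the maximum, rather than the sum, of the two child risks. Write $M_k$ for its prediction at depth $k$, and put $q=\lfloor k/d\rfloor$. Their main result (Theorem 3 there) assumes that the marginals of $\bX\in\R^d$ are atomless. It states that, for every $\delta>0$ and every additive $g$,
\begin{align}
\begin{split}
\E[(Y-M_k)^2]&\le\Big(1+\delta+\frac{2(1+\delta)(1+\delta^{-1})}{3\cdot2^{2q/3}}\Big)\E[(Y-g(\bX))^2]\\
&\qquad+(1+\delta^{-1})\Big(\frac13+\Big(\frac{1+\delta^{-1}}4\Big)^{2/3}\Big)2^{-2q/3}\n g_{\mathrm{TV}}^2 .
\end{split}\label{eq:zl}
\end{align}
Here $\n g_{\mathrm{TV}}$ is the sum of the total variations of the components of $g$. To our knowledge, this is the best available bound for the algorithm. Its leading constant exceeds one, which matters as soon as there is noise: if $g=\E[Y\mid\bX=\cdot\,]$, the best choice of $\delta$ bounds the excess risk only by $O(2^{-q/4})$. Large atoms, as produced by discrete covariates, are not covered, and no matching lower bound was given.

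In this paper we find the optimal form of \eqref{eq:zl}. We prove inequalities of the type
\[
\text{risk of }M_k\ \le\ \text{risk of }g\ +\ C\,(2^{-q}\nv g)^{\gamma},
\]
where the seminorm $\nv g$ is at most $\n g_{\mathrm{TV}}$ for additive $g$ and is finite for a dense class of functions. Table~\ref{tab} lists the exponents, and none of them can be increased. In particular, the exponent $2/3$ is correct for atomless marginals and false in general. We also obtain faster finite-sample rates and a faster rate for random forests. In Appendix~\ref{app:m} we refute the conjecture in Appendix A.3 of \citet{zl}.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
& \citet{zl} & \multicolumn{2}{c}{Optimal exponent $\gamma$}\\
& atomless marginals & atomless marginals & arbitrary $\bX$\\
\midrule
Regression & $2/3$, with factor $>1+\delta$ & $2/3$ & $\frac{2\alpha}{2+\alpha}=0.515\ldots$\\[2pt]
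\quad with $\var(Y\mid\bX)\ge\sigma_0^2$ & as above & $1$ & $\alpha=0.694\ldots$\\[2pt]
Classification & $1/2$ & $1$ & $\alpha=0.694\ldots$\\
\bottomrule
\end{tabular}
\caption{Exponents of $2^{-\lfloor k/d\rfloor}$. Here $\phi=(1+\sqrt5)/2$ and $\alpha=\log_2\phi$.}\label{tab}
\end{table}

Two ingredients come from \citet{zl}: the halving of the worst child risk for atomless marginals, and the use of H\"older's inequality with weights $1/3$ and $2/3$. Golden-ratio decay of node weights is classical for binary search trees \citep{mehlhorn,hirschberg}. Our weights are only superadditive, cuts in other coordinates intervene, and we must control a whole level of the tree rather than one path. This calls for a new potential function. The analysis of pruning uses the counting argument of adaptive approximation \citep{birman,donoho}.

\section{Minimax decision trees for regression}\label{sec:reg}

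Section~\ref{sec:alg} defines the algorithm for an arbitrary law. Sections~\ref{sec:atomless} and~\ref{sec:general} give the risk bounds with and without the assumption of atomless marginals. Section~\ref{sec:opt} shows that they are optimal, and Section~\ref{sec:emp} treats finite samples. Proofs are collected in Appendix~\ref{app:proofs}. Throughout, $q=\lfloor k/d\rfloor$, and $\phi,\alpha$ are as in Table~\ref{tab}.

\subsection{Algorithm formulation}\label{sec:alg}

Let $(\bX,Y)$ be a random vector in $\R^d\times\R$ with $\E[Y^2]<\infty$. We call $\bX$ \emph{marginally atomless} if no coordinate $X_j$ has an atom. For a Borel set $A\subseteq\R^d$, define the \emph{mass} and the \emph{impurity}
\[
p(A)=\p(\bX\in A),\qquad I(A)=\inf_{c\in\R}\E[(Y-c)^2\bone_{\{\bX\in A\}}].
\]
The impurity is \emph{superadditive}: $I(A\cup B)\ge I(A)+I(B)$ for disjoint $A,B$. It is also continuous along monotone sequences of sets, and it is unaffected by sets of mass zero.

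A \emph{cell} is a product of $d$ intervals, called its sides. Given a cell $A$ and a coordinate $j$, write $A_{<z}=A\cap\{x_j<z\}$, and define $A_{\le z},A_{=z},A_{\ge z},A_{>z}$ similarly. A \emph{cut} in coordinate $j$ replaces $A$ by $(A_{<z},A_{\ge z})$ or by $(A_{\le z},A_{>z})$. A \emph{minimax cut} minimizes the larger of the two child impurities. Allowing both types of cut changes nothing for marginally atomless or finitely supported $\bX$, and it ensures that a minimizer always exists.

\begin{definition}\label{def:cross}
Suppose that $I(A)>0$ and that the $j$-th side $J$ of $A$ is not a single point. A point $z\in J$ is a \emph{crossing point} if
\[
I(A_{<z})\le I(A_{\ge z})\quad\text{and}\quad I(A_{>z})\le I(A_{\le z}).
\]
If $z$ is an endpoint of $J$, the \emph{crossing cut} separates $A_{=z}$ from the rest of $A$. Otherwise it is $(A_{<z},A_{\ge z})$ when $I(A_{\ge z})<I(A_{\le z})$, it is $(A_{\le z},A_{>z})$ when the reverse inequality holds, and it is either of the two in case of equality.
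\end{definition}

\begin{lemma}\label{lem:cross}
A crossing point $z$ exists. The crossing cut is a minimax cut, and its larger child impurity is $\min\{I(A_{\le z}),I(A_{\ge z})\}$. If $\bX$ is marginally atomless, this value is at most $I(A)/2$.
\end{lemma}

\paragraph{The cyclic MinimaxSplit algorithm.}
Start from $\pi_0=\{\R^d\}$. To pass from $\pi_k$ to $\pi_{k+1}$, let $j=1+(k\bmod d)$ and apply a crossing cut in coordinate $j$ to each cell. A cell is left as it is if its impurity is zero or its $j$-th side is a single point. On $\{\bX\in A\}$ with $A\in\pi_k$, set $M_k=\E[Y\mid\bX\in A]$. Thus
\[
\E[(Y-M_k)^2]=\sum_{A\in\pi_k}I(A).
\]
This is the algorithm of \citet{zl} with a specified way of breaking ties. For marginally atomless $\bX$, Theorems~\ref{thm:main}, \ref{thm:forest} and~\ref{thm:class}(i) hold for any choice of minimax cuts.

\begin{definition}
A \emph{majorant} of $g:\R^d\to\R$ is a family of bounded non-decreasing functions $\psi_1,\dots,\psi_d:\R\to\R$ such that
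\[
|g(\bx)-g(\bx')|\le\sum_{j=1}^d|\psi_j(x_j)-\psi_j(x_j')|\quad\text{for all }\bx,\bx'.
\]
Put $V_j=\sup\psi_j-\inf\psi_j$ and $V=\sum_jV_j$. Let $\V$ be the class of functions that have a majorant, and let $\nv g$ be the infimum of $V$ over all majorants of $g$.
\end{definition}

For additive $g$, the variation functions of the components form a majorant, so $\nv g\le\n g_{\mathrm{TV}}$. The class $\V$ is a vector space. It also contains the Lipschitz functions of $(g_1(x_1),\dots,g_d(x_d))$ with each $g_j$ of bounded variation, and the indicators of cells. In particular, it is dense in $L^2$ of any probability measure on $\R^d$.

\subsection{Risk bound}\label{sec:atomless}

\begin{thm}\label{thm:main}
Suppose that $\bX$ is marginally atomless. Then for every $k\ge0$,
\begin{equation}
\E[(Y-M_k)^2]\le\inf_{g\in\V}\Big(\E[(Y-g(\bX))^2]+\frac34\big(2^{-q}\nv g\var(Y)\big)^{2/3}\Big).\label{eq:main}
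\end{equation}
If moreover $\var(Y\mid\bX)\ge\sigma_0^2>0$ a.s., then
\begin{equation}
\E[(Y-M_k)^2]\le\inf_{g\in\V}\Big(\E[(Y-g(\bX))^2]+\frac{\var(Y)}{\sigma_0}\,2^{-q}\nv g\Big).\label{eq:floor}
\end{equation}
\end{thm}

\citet{zl} deduce \eqref{eq:zl} from the version of \eqref{eq:main} in which $g$ is additive and the constants $1$ and $3/4$ are replaced by $1+\delta$ and $1+\delta^{-1}$. Hence \eqref{eq:main} implies \eqref{eq:zl} for every $\delta$. Our constants cannot be lowered.

\begin{example}\label{ex:eq}
Let $W_r(x)=\operatorname{sgn}\cos(2^r\pi x)$ on $[0,1]$. This square wave has $2^r$ jumps. Take $\bX$ uniform on $[0,1]^d$ and $Y=W_q(X_d)$. The first $q$ cuts in coordinate $d$ are at midpoints, so $M_k=0$ (see Appendix~\ref{app:lower}). The left side of \eqref{eq:main} is therefore $1$. For $g(\bx)=W_q(x_d)/2$ we have $\n g_{\mathrm{TV}}=2^q$, and the right side is $\frac14+\frac34$. So \eqref{eq:main} is an equality, for every $k$ and $d$.
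\end{example}

\begin{rem}
A small change to the algorithm gives exponent $1$ without any assumption on the noise. Grow the tree with the impurity $I(A)+\var(Y)p(A)$. This amounts to adding independent centred noise of variance $\var(Y)$ to $Y$, which changes neither the cell means nor the excess risk. By \eqref{eq:floor}, the remainder is then $2\sqrt{\var(Y)}\,2^{-q}\nv g$.
\end{rem}

The bounds on $M_k$ rest on one estimate for the partition. Fix a majorant. For a cell $A$ with $j$-th side $J$, let
\[
v_j(A)=\sup_J\psi_j-\inf_J\psi_j,\qquad v(A)=\sum_{j=1}^dv_j(A).
\]
Then $\sup_Ag-\inf_Ag\le v(A)$. If $A$ is cut into $L$ and $R$ in coordinate $j$, then $v_j(L)+v_j(R)\le v_j(A)$, and the other $v_i$ are unchanged.

\begin{prop}\label{prop:key}
For every $k\ge0$,
\begin{align}
\sum_{A\in\pi_k}I(A)\,v(A)&\le I(\R^d)\,2^{-q}V&&\text{if $\bX$ is marginally atomless},\label{eq:key1}\\
\sum_{A\in\pi_k}I(A)\,v(A)^\alpha&\le C_d\,I(\R^d)\,(2^{-q}V)^\alpha&&\text{for every }\bX,\label{eq:key2}
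\end{align}
where $C_d=2\phi\,d^{1-\alpha}$.
\end{prop}

The first estimate is immediate. The sum $\sum_AI(A)v_j(A)$ does not increase under cuts in other coordinates, by superadditivity. It is at least halved by a level of cuts in coordinate $j$, by Lemma~\ref{lem:cross}. Each coordinate is visited at least $q$ times, and summing over $j$ gives \eqref{eq:key1}.

\subsection{Risk bound for arbitrary covariates}\label{sec:general}

\citet[Theorem 7]{zl} allow finitely supported laws whose marginal atoms have mass at most $1/N$, at the price of a correction proportional to $2^k/N$. The next result allows atoms of any size and needs no correction.

\begin{thm}\label{thm:general}
For every law of $(\bX,Y)$ with $\E[Y^2]<\infty$ and every $k\ge0$,
\begin{equation}
\E[(Y-M_k)^2]\le\inf_{g\in\V}\Big(\E[(Y-g(\bX))^2]+\big(C_d\var(Y)\big)^{\frac2{2+\alpha}}\big(2^{-q}\nv g\big)^{\frac{2\alpha}{2+\alpha}}\Big).\label{eq:general}
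\end{equation}
If moreover $\var(Y\mid\bX)\ge\sigma_0^2>0$ a.s., the remainder may be replaced by $C_d\var(Y)(2^{-q}\nv g/\sigma_0)^\alpha$.
\end{thm}

Since $\V$ is dense, the right side of \eqref{eq:general} tends to $\E[\var(Y\mid\bX)]$. This gives the following.

\begin{cor}
For every law of $(\bX,Y)$ with $\E[Y^2]<\infty$, we have $M_k\to\E[Y\mid\bX]$ in $L^2$.
\end{cor}

We briefly explain where the golden ratio comes from. An atom at the crossing point cannot be divided, so one child may keep nearly all of the impurity. That atom then lies on a face of the child, and it limits the next cut in the same coordinate. Along a single path, impurities can therefore decay as slowly as a reversed Fibonacci sequence, but no more slowly. A pathwise bound does not give the exponent in \eqref{eq:general}. We also have to show that slow paths cannot branch much. Both facts are contained in Lemma~\ref{lem:T}, which constructs a substitute $T$ for the impurity with
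\[
T(L)^s+T(R)^s\le\phi^{-s}T(A)^s,\qquad s=\frac1{1-\alpha}.
\]
At this value of $s$, one child of size $1/\phi$ and two children of size $1/2$ both give equality.

\subsection{Optimality of the exponents}\label{sec:opt}

Write $g_*(\bx)=\E[Y\mid\bX=\bx]$, so that $\E[(Y-M_k)^2]-\E[(Y-g_*(\bX))^2]=\E[(g_*(\bX)-M_k)^2]$. In Example~\ref{ex:eq} the total variation grows with $k$. The next theorem keeps it bounded and uses only additive functions.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For all $k\ge0$ and $d\ge1$, and in each case below, there is a law with $|Y|\le1$ such that $g_*$ depends only on $x_d$, $\n{g_*}_{\mathrm{TV}}\le20$, and
\[
\E[(g_*(\bX)-M_k)^2]\ge c\,2^{-\gamma q}.
\]
\begin{enumerate}
\item[(i)] $\gamma=2/3$, with $\bX$ uniform on $[0,1]^d$ and $Y=g_*(\bX)$.
\item[(ii)] $\gamma=1$, with $\bX$ uniform on $[0,1]^d$ and $\var(Y\mid\bX)\ge3/4$.
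\item[(iii)] $\gamma=2\alpha/(2+\alpha)$.
\item[(iv)] $\gamma=\alpha$, with $\var(Y\mid\bX)\ge3/4$.
\end{enumerate}
These bounds hold for every choice of minimax cuts.
\end{thm}

\subsection{Empirical risk bounds}\label{sec:emp}

Let $(\bX_i,Y_i)$, $1\le i\le N$, be independent copies of $(\bX,Y)$, where $N\ge3$. As in \citet{zl}, we assume that $g_*$ is bounded and that
\[
\p(|Y-g_*(\bX)|\ge t)\le2e^{-t^2/(2\sigma^2)},\qquad t\ge0.
\]
Let $\hat g_k$ be the tree of depth $k$ grown from the empirical law, with value $0$ on empty cells. Let $\n\cdot$ be the $L^2$ norm under the law of $\bX$. We write $\Lambda_N$ for a factor $C(\log N)^c$ that may change from line to line. Here $c$ is absolute, and $C$ depends only on $d$, $\sigma$, $\n{g_*}_\infty$ and, where it is assumed, $\sigma_0$.

\begin{thm}\label{thm:oracle}
Let $\gamma$ be the optimal regression exponent in Table~\ref{tab} that applies to the law of $(\bX,Y)$. If $2^k\le N$, then
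\[
\E\n{\hat g_k-g_*}^2\le\inf_{g\in\V}\Big(2\n{g-g_*}^2+\Lambda_N\big(2^{-q}\nv g\big)^\gamma\Big)+\frac{\Lambda_N2^k}N.
\]
\end{thm}

For $g_*\in\V$, the best depth gives the rate $N^{-\gamma/(d+\gamma)}$, up to logarithms. With $\gamma=2/3$ this is the rate $N^{-2/(3d+2)}$ stated by \citet[Section 2.3]{zl} for additive $g_*$. With non-degenerate noise it improves to $N^{-1/(d+1)}$. The leading constant one is essential in our proof, because the empirical risk of $g$ contains the noise variance. By density of $\V$, the estimator is consistent for every design and every bounded $g_*$, provided that $k\to\infty$ and $2^k\le N^{1-\ee}$ for some $\ee>0$.

Cost-complexity pruning \citep{breiman} gives a faster rate and removes the choice of depth. Grow the tree to depth $\lfloor\log_2N\rfloor$. Among its subtrees containing the root, let $\hat g$ minimize
\[
\text{empirical risk}+\lambda\cdot\#\{\text{leaves}\},\qquad\lambda=(\log N)^4/N.
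\]

\begin{thm}\label{thm:prune}
Suppose that $\bX$ is marginally atomless. Then
\[
\E\n{\hat g-g_*}^2\le\inf_{g\in\V}\Big(8\n{g-g_*}^2+\Lambda_N\nv g^{2/3}N^{-\frac2{3d}}\Big)+\frac{\Lambda_N}N.
\]
If $d\ge2$ and $\var(Y\mid\bX)\ge\sigma_0^2>0$ a.s., then $\nv g^{2/3}N^{-2/(3d)}$ may be replaced by $\nv gN^{-1/d}$.
\end{thm}

The minimax rate for Lipschitz functions on the cube, under uniform design and Gaussian noise, is $N^{-2/(d+2)}$ \citep{stone}. These functions extend to members of $\V$. So the pruned tree is minimax optimal over balls of $\V$, up to logarithms, for $d=1$ and, with non-degenerate noise, for $d=2$. In these two cases the previous rates $N^{-2/5}$ and $N^{-1/4}$ become $N^{-2/3}$ and $N^{-1/2}$. We do not claim that the finite-sample rates are optimal for $d\ge3$.

\section{Ensemble models}\label{sec:forest}

Suppose now that the coordinate of each cut is random and independent of $(\bX,Y)$, and that a minimax cut is made in the chosen coordinate. Assume that every cell of positive impurity is cut in coordinate $j$ with probability at least $\rho_j\ge0$, given the preceding levels. For uniformly chosen coordinates, $\rho_j=1/d$. Let $\bar M_k$ be the average of any finite number of such trees of depth $k$.

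\begin{thm}\label{thm:forest}
Suppose that $\bX$ is marginally atomless. For every $g\in\V$ and every majorant of $g$,
\[
\E[(Y-\bar M_k)^2]\le\E[(Y-g(\bX))^2]+\frac34\var(Y)^{2/3}\sum_{j=1}^d\big(1-(1-2^{-2/3})\rho_j\big)^kV_j^{2/3}.
\]
\end{thm}

If $\rho_j\ge\rho$ for the coordinates on which $g$ depends, the remainder is $O(e^{-0.37\rho k})$. The corresponding bound of \citet[Theorem 11]{zl} has rate $e^{-\rho k/3}$ and a leading factor above $1+\delta$.

\section{Minimax decision trees for classification}\label{sec:class}

Let $Y\in\{\pm1\}$, and let $\mathcal L(g)=\E[\log(1+e^{-Yg(\bX)})]$ be the logistic risk. Put $\eta_A=\p(Y=1\mid\bX\in A)$ and $h(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)$. The impurity is now
\[
I(A)=\inf_{c\in\R}\E[\log(1+e^{-Yc})\bone_{\{\bX\in A\}}]=p(A)h(\eta_A).
\]
It has the properties listed in Section~\ref{sec:alg}, and $I(\R^d)=H(Y)\le\log2$ is the entropy of $Y$. We grow the tree as before and let $g_k=\log(\eta_A/(1-\eta_A))$ on $A\in\pi_k$. Then $\mathcal L(g_k)=\sum_{A\in\pi_k}I(A)$.

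For marginally atomless $\bX$ and additive $g$, \citet[Theorem 12]{zl} prove that $\mathcal L(g_k)-\mathcal L(g)\le(\frac{\log2}4\,2^{-q}\n g_{\mathrm{TV}})^{1/2}$. We double the exponent.

\begin{thm}\label{thm:class}
Let $k\ge0$ and $g\in\V$.
\begin{enumerate}
\item[(i)] If $\bX$ is marginally atomless, then $\displaystyle\mathcal L(g_k)\le\mathcal L(g)+\frac{H(Y)}{4\log2}\,2^{-q}\nv g$.
\item[(ii)] For every $\bX$, we have $\mathcal L(g_k)\le\mathcal L(g)+C_dH(Y)(2^{-q}\nv g)^\alpha$.
\end{enumerate}
The constant in (i) is optimal for every $k$ and $d$. The exponents in (i) and (ii) are optimal, even among additive $g$ with $\n g_{\mathrm{TV}}\le5$.
\end{thm}

\section{Conclusion}

The worst-case depth rate of the cyclic MinimaxSplit tree is now known for regression and for classification, with or without atoms. Convergence needs neither additivity nor any condition on the covariates. Atoms slow it down by an amount that the golden ratio determines exactly. We have not determined the best constant $C_d$, the exact finite-sample rate for $d\ge3$, or the optimal rates of the two martingales in Appendix~\ref{app:m}.

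\appendix

\section{On partition-based martingale approximations}\label{app:m}

Take $d=1$ and $X=Y=U$, where $U$ is atomless. The process $\{M_k\}$ is then called the \emph{minimax martingale} of $U$. If each cut minimizes the sum of the child impurities instead, it is called the \emph{variance martingale}.

\citet[Appendix A.3]{zl} show that both satisfy $\E[(U-M_k)^2]=O(r^k)$ for every $r>1/4$, provided that $U$ has a continuous density bounded away from $0$ and $\infty$ on a bounded interval supporting $U$. They conjecture that the assumptions on the density can be dropped. This is false for both martingales.

\begin{thm}
For each of the two martingales there are a bounded, absolutely continuous $U$ and a number $\rho>1/4$ such that $\E[(U-M_k)^2]\ge\rho^k\var(U)$ for all $k\ge0$.
\end{thm}

\begin{proof}
Let $\theta=0.99$, $\delta=1-\theta$, $t\in(0,1)$ and $\rho=\theta t$. Let $\p(J=i)=\delta\theta^i$ for $i\ge0$, and let $Z\in[t,1]$ be independent of $J$. Put
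\[
U=(-\sqrt t)^JZ.
\]
If $Z$ has a density, then so does $U$, and $\{J=0\}=\{U>t\}$ a.s. Given $J\ge1$, the variable $U$ has the law of $-\sqrt t\,U$.

Suppose that every optimal first cut separates $\{J=0\}$ from $\{J\ge1\}$, up to null sets. Both rules commute with affine maps. By induction, $\{J\ge k\}$ is then a cell at depth $k$, and its impurity is $\rho^k\var(U)$. It remains to choose $t$ and $Z$. We shall use
\[
\E[U]=\frac{\delta\,\E[Z]}{1+\theta\sqrt t},\qquad\E[U^2]=\frac{\delta\,\E[Z^2]}{1-\rho}.
\]

\emph{Minimax.} Take $t=0.255$, so that $\rho=0.25245$. The two intended children have impurities $\delta\var(Z)$ and $\rho\var(U)$. The formulas above give
\[
\delta\E[Z^2]\le\var(U)\le\delta\E[Z^2]/(1-\rho).
\]
If $Z$ is uniform on $[t,1]$, then $\var(Z)<0.05<\rho\E[Z^2]$, so the first impurity is the smaller one. If $\p(Z=1)=t/(1+t)$ and $\p(Z=t)=1/(1+t)$, then
\[
\frac{\var(Z)}{\E[Z^2]}=\Big(\frac{1-t}{1+t}\Big)^2>0.35>\frac\rho{1-\rho},
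\]
so the first impurity is the larger one. The same holds for a nearby law on $[t,1]$ with a density. Some mixture of that law and the uniform law makes the two impurities equal. Any other cut adds to one child a set of positive mass on which $U$ is not constant, and so strictly increases its impurity.

\emph{Variance.} Take $t=0.3$, so that $\rho=0.297$, and let $Z$ be uniform on $[1-\ee,1]$. Let $Q_\ee$ be the quantile function of $U$. Cutting off the upper mass $P$ lowers the risk by
\[
\Gamma_\ee(P)=\frac{\big(\int_{1-P}^1(Q_\ee-\E[U])\big)^2}{P(1-P)}.
\]
First let $\ee=0$, so that $U$ is discrete and $0\le\E[U]\le\delta$. We evaluate $\Gamma_0$ at the cuts that divide no atom.
\begin{itemize}
\item Cutting off the largest atom gives $\Gamma_0(\delta)\ge\delta(1-\delta)=0.99\delta$.
\item Cutting off the two largest atoms gives at most $(1.3\delta)^2/(1.9\delta)<0.9\delta$.
\item Cutting off three or more of the largest positive atoms gives at most $(\delta/0.7)^2/(2.8\delta)<0.9\delta$.
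\item Cutting off negative atoms of total mass $P'\in[0.0099,0.5]$ gives at most $\delta^2(0.79+P')^2/(P'(1-P'))$. This is below $0.7\delta$ for $P'\le0.02$, and below $0.9\delta$ for $P'\ge0.02$.
\end{itemize}
Between consecutive cuts of this kind, $\Gamma_0$ has the form $a^2/P+a^2/(1-P)$ with $a$ affine in $P$, so it is convex. Hence $\Gamma_0$, which extends continuously to $[0,1]$, has its unique maximum at $\delta$.

Now $\sqrt{\Gamma_\ee(P)}$ is the norm of an orthogonal projection of $Q_\ee$ in $L^2(0,1)$, and $|Q_\ee-Q_0|\le\ee$. Thus $\Gamma_\ee\to\Gamma_0$ uniformly, and all maximizers of $\Gamma_\ee$ tend to $\delta$. The two child means of an optimal cut therefore tend to $1$ and to a point of $[-0.01,0]$. For small $\ee$, their midpoint lies in the gap $(t,1-\ee)$ of the support. An optimal cut assigns almost every point to the nearer mean, since otherwise a reassignment would lower the risk. So it is the intended cut.
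\end{proof}

\section{Proofs of main results}\label{app:proofs}

We prove the bounds for a fixed majorant of $g$. Taking the infimum over majorants then replaces $V$ by $\nv g$. Empty cells contribute nothing and are ignored.

\subsection{Proofs of Lemma \ref{lem:cross} and Proposition \ref{prop:key}}

Only the properties of $I$ listed in Section~\ref{sec:alg} are used here. The results therefore apply to both regression and classification.

\begin{proof}[Proof of Lemma \ref{lem:cross}]
Let $z=\sup\{t:I(A_{<t})\le I(A_{\ge t})\}$, which is finite because $I(A)>0$. Letting $t\uparrow z$ and $t\downarrow z$ gives the two crossing inequalities. If $z\notin J$, one of them would read $I(A)\le0$, so $z\in J$.

Every cut has a child containing $A_{\le z}$ or $A_{\ge z}$. Its larger child impurity is thus at least $\min\{I(A_{\le z}),I(A_{\ge z})\}$, and the crossing cut attains this value. If $p(A_{=z})=0$, then $I(A_{<z})=I(A_{\ge z})$, and superadditivity bounds both by $I(A)/2$.
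\end{proof}

We proved \eqref{eq:key1} in Section~\ref{sec:atomless}. For \eqref{eq:key2}, put $\tau=1/\phi$ and $s=1/(1-\alpha)$. Then
\[
2^{s-1}=\phi^s,\qquad3.27<s<3.28,\qquad\tau+\tau^2=1,\qquad2\tau-1=\tau^3.
\]
For $w,b\ge0$, define
\[
\chi(w,b)=\min\Big\{b,\frac{2b+\tau w}3\Big\},\qquad F(w,b)=w^{s-1}\chi(w,b).
\]
The function $F^{1/s}$ is a weighted geometric mean of two non-negative concave functions. It is non-decreasing, concave and homogeneous of degree one, hence superadditive.

One may think of $w$ as the weight of a cell, and of $b$ as the weight of its interior. The next lemma treats one cut in the model where weights are additive.

\begin{lemma}\label{lem:F}
If $0\le y,y'\le l\le u$, then
\[
\phi^s\big(F(l,y)+F(u,y')\big)\le F(u+l,\ y+y'+u-l).
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that $u+l=1$, so that $u\ge1/2$. Put $\theta_l=(2l)^{s-1}\le1$ and $\theta_u=(2u)^{s-1}\ge1$. At $u=\tau$ we have $l=\tau^2$, $\theta_u=\phi$ and $\theta_l=\phi^{2-s}<2/3$. We must show that $S:=\theta_l\chi(l,y)+\theta_u\chi(u,y')$ satisfies
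\[
\text{(a)}\quad S\le y+y'+2u-1,\qquad\qquad\text{(b)}\quad S\le\tfrac23(y+y'+2u-1)+\tfrac\tau3.
\]

\emph{Step I: a preliminary bound.} We claim that
\begin{equation}
\theta_u\chi(u,l)\le\min\{u,(2u+\tau)/3\}.\label{eq:pre}
\end{equation}
The function $f(u)=(2u)^{s-1}(1-u)$ is concave on $[1/2,1]$, since $(s-2)/s<1/2$. Moreover $f(\tau)=\tau$ and $f'(\tau)=s-1-\phi<2/3$. So for $u\ge\tau$,
\[
\theta_u\chi(u,l)\le f(u)\le(2u+\tau)/3\le u.
\]
For $u\le\tau$, use $\theta_u\chi(u,l)/u\le2^{s-1}u^{s-2}(2-(2-\tau)u)/3$. The right side equals $1$ at $u=\tau$. It increases as long as $u\le\frac{2(s-2)}{(s-1)(2-\tau)}$, and this threshold exceeds $0.8$. Hence $\theta_u\chi(u,l)\le u\le(2u+\tau)/3$.

\emph{Step II: proof of (a).} Since $\theta_l\chi(l,y)\le y$, it suffices to show that $\theta_u\chi(u,y')-y'\le2u-1$ for $y'\in[0,l]$. The left side is piecewise linear in $y'$, with its only kink at $y'=\tau u$. The bound is clear at $y'=0$, and at $y'=l$ it follows from \eqref{eq:pre}. The kink lies in $[0,l]$ only if $u\le\tau$, and there we need $\tau u(\theta_u-1)\le2u-1$. The left side is convex in $u$, and equality holds at $u=1/2$ and at $u=\tau$. So the inequality holds in between.

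\emph{Step III: proof of (b).} The function $\theta_u\chi(u,y')-\frac23y'$ is non-decreasing in $y'$, so we may take $y'=l$. Also $\theta_l\chi(l,y)-\frac23y\le(\theta_l-\frac23)_+\tau l$. It is thus enough to prove that
\[
(\theta_l-\tfrac23)_+\,\tau l+\theta_u\chi(u,l)\le(2u+\tau)/3.
\]
If $\theta_l\le2/3$, this is \eqref{eq:pre}. Otherwise $u<\tau$, and it suffices to show that
\[
\Delta:=2u+\tau-\theta_u(2l+\tau u)-(3\theta_l-2)\tau l\ge0\quad\text{for }u\in[1/2,\tau].
\]
We have $\Delta=0$ at $u=1/2$, and $\Delta=(2-3\theta_l)\tau^3>0$ at $u=\tau$. In terms of $a=2u-1\in[0,1/4]$, the function $2\Delta$ is an affine function plus
\[
-4(1+a)^{s-1}+(2-\tau)(1+a)^s-3\tau(1-a)^s.
\]
The second derivative of this expression, divided by $s-1$, is at most
\[
-4(s-2)+(2-\tau)s\cdot\tfrac{25}{16}-3\tau s\cdot\tfrac9{16}<-5+7.1-3.4<0.
\]
So $\Delta$ is concave, and therefore non-negative on $[1/2,\tau]$.
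\end{proof}

We now pass from additive weights to impurities. Fix a coordinate $j$. For a cell $A$, remove from its $j$-th side the left endpoint, the right endpoint, or both. Let $c_1(A)$, $c_2(A)$ and $b(A)$ be the impurities of the three resulting sets. Removing an endpoint that does not belong to the side has no effect. If the side is a single point, all three numbers are zero. Put $c(A)=\min\{c_1(A),c_2(A)\}$, and define
\begin{align*}
F_A&=F(I(A),b(A)),\\
G_A&=\max F(x_0+x_1+x_2,\,x_0).
\end{align*}
The maximum is over all $x_0,x_1,x_2\ge0$ that are \emph{feasible} for $A$, meaning that
\[
x_0+x_1+x_2\le I(A),\qquad x_0+x_2\le c_1(A),\qquad x_0+x_1\le c_2(A).
\]
Finally, let
\[
T(A)=\Big(\frac{\min\{F_A,G_A\}}{F(1,1)}\Big)^{1/s}.
\]

\begin{lemma}\label{lem:T}
The following hold for every cell $A$.
\begin{enumerate}
\item[(i)] $b(A)\le T(A)\le I(A)$.
\item[(ii)] If $A$ is cut into $L,R$ in a coordinate other than $j$, then $T(L)+T(R)\le T(A)$ and $c(L)+c(R)\le c(A)$.
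\item[(iii)] If $L,R$ are the children of a crossing cut in coordinate $j$, then
\[
T(L)^s+T(R)^s\le\phi^{-s}T(A)^s,\qquad c(L)+c(R)\le b(A).
\]
Moreover, a child whose $j$-th side is not a single point has impurity at most $c(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w,c_1,c_2,b$ for $I(A),c_1(A),c_2(A),b(A)$.

(i) We have $F(b,b)\le F_A\le F(w,w)$, and the point $(b,0,0)$ is feasible.

(ii) Each of $I,c_1,c_2,b$ is superadditive under such a cut, and hence so is $c$. In particular, the sum of feasible points for $L$ and $R$ is feasible for $A$. Since $F^{1/s}$ is non-decreasing and superadditive, $F_A^{1/s}$ and $G_A^{1/s}$ are superadditive. So is their minimum.

(iii) All definitions are symmetric under the reflection $x_j\mapsto-x_j$. Let $z$ be the crossing point.

\emph{Case 1: $z$ is an interior point of the side.} By symmetry, assume that $L=A_{<z}$ and $R=A_{\ge z}$. Put $l=I(L)$ and $u=I(R)$. Then $l\le u\le I(A_{\le z})$. Superadditivity gives
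\begin{gather}
l+u\le w,\qquad c_1(R)+u\le w,\qquad b(L)+u\le c_1,\qquad b(R)+u\le c_2,\label{eq:c1}\\
b(L)+c_2(R)\le b.\label{eq:c2}
\end{gather}
The second and fourth inequalities in \eqref{eq:c1} use $u\le I(A_{\le z})$. Also $c_1(L)=b(L)$, since $L$ is open on the right. The claims about $c$ follow at once. For the claim about $T$, it suffices to prove that
\[
\phi^s(F_L+F_R)\le G_A\qquad\text{and}\qquad\phi^s(G_L+G_R)\le F_A.
\]

For the first inequality, let $l'=\max\{l,b(R)\}$. Since $b(R)\le c_1(R)\le u$, we have $l'\le\min\{u,w-u\}$ by \eqref{eq:c1}. Lemma~\ref{lem:F} gives
\[
\phi^s(F_L+F_R)\le F(u+l',x_0),\qquad x_0:=b(L)+b(R)+u-l'.
\]
Set $x_1=l'-b(L)$ and $x_2=l'-b(R)$. Then
\[
x_0+x_1+x_2=u+l',\qquad x_0+x_2=b(L)+u,\qquad x_0+x_1=b(R)+u.
\]
By \eqref{eq:c1}, this point is feasible for $A$. So $F(u+l',x_0)\le G_A$.

For the second inequality, note that $G_L\le F(l,b(L))$, because $c_1(L)=b(L)$. Let $(x_0,x_1,x_2)$ now be a maximizer for $G_R$, and put
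\[
l'=\max\{l,\,x_0+x_2\},\qquad u'=\max\{l,\,x_0+x_1+x_2\}.
\]
Then $b(L),x_0\le l'\le u'\le u$ and $u'-l'\le x_1$. Also $l'\le w-u$, by \eqref{eq:c1}. Lemma~\ref{lem:F} gives
\[
\phi^s(G_L+G_R)\le F\big(u'+l',\,b(L)+x_0+u'-l'\big)\le F\big(w,\,b(L)+c_2(R)\big).
\]
By \eqref{eq:c2}, this is at most $F_A$.

\emph{Case 2: $z$ is an endpoint,} say the left one. Then $L=A_{=z}$, so $T(L)=c(L)=0$. The other child $R=A_{>z}$ has $u:=I(R)=c_1\le I(L)$ and $b(R)=c_2(R)=b$. Hence $2u\le w$ and $u+b\le c_2$, and the claims about $c$ follow. Lemma~\ref{lem:F} with $l=u$, $y=0$ and $y'=b$ gives $\phi^sF_R\le F(2u,b)$. This is at most $F_A$. It is also at most $G_A$, because $(b,u,u-b)$ is feasible for $A$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:key2}]
Fix $j$. For $f\in\{T,c,I\}$, let $S_f(k)=\sum_{A\in\pi_k}f(A)v_j(A)^\alpha$. By Lemma~\ref{lem:T}(ii), these sums do not increase at levels that cut another coordinate.

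Suppose that level $k$ cuts coordinate $j$. Uncut cells have $I=0$ or $v_j=0$, and so contribute nothing. Since $1/s+\alpha=1$, H\"older's inequality and Lemma~\ref{lem:T}(iii) give
\[
T(L)v_j(L)^\alpha+T(R)v_j(R)^\alpha\le\big(T(L)^s+T(R)^s\big)^{1/s}v_j(A)^\alpha\le\phi^{-1}T(A)v_j(A)^\alpha.
\]
We also have $v_j(L)^\alpha+v_j(R)^\alpha\le2^{1-\alpha}v_j(A)^\alpha$. Together with the other parts of Lemma~\ref{lem:T}, this yields
\[
S_T(k+1)\le\phi^{-1}S_T(k),\qquad S_c(k+1)\le S_T(k),\qquad S_I(k+1)\le2^{1-\alpha}S_c(k).
\]
Now take any depth $k$ with $q\ge2$. Use the third inequality at the last visit to coordinate $j$, the second at the visit before it, and the first at all earlier visits. We obtain
\[
S_I(k)\le2^{1-\alpha}\phi^{2-q}I(\R^d)V_j^\alpha=2\phi\,I(\R^d)(2^{-q}V_j)^\alpha.
\]
For $q\le1$, the same bound follows from $S_I(k)\le I(\R^d)V_j^\alpha$. Finally, sum over $j$, using $v^\alpha\le\sum_jv_j^\alpha$ and $\sum_jV_j^\alpha\le d^{1-\alpha}V^\alpha$.
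\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}

Let $D(A)=I(A)-\E[(Y-g(\bX))^2\bone_{\{\bX\in A\}}]$. The excess risk of $M_k$ over $g$ equals $\sum_{A\in\pi_k}D(A)$.

\begin{lemma}\label{lem:cell}
For every cell $A$, omitting $A$ from the notation,
\[
D\le\tfrac34(Iv)^{2/3}p^{1/3}\qquad\text{and}\qquad D\le\min\{I,\sqrt{Ip}\,v\}.
\]
\end{lemma}

\begin{proof}
Let $r=\sqrt I$ and $y=\min\{r,\frac12\sqrt p\,v\}$. On $A$, the function $g$ is within $v/2$ of a constant. By Minkowski's inequality, $\E[(Y-g(\bX))^2\bone_{\{\bX\in A\}}]\ge(r-y)^2$. Hence $D\le2ry-y^2$, which gives the second bound. The inequality of arithmetic and geometric means gives
\[
2ry\le\tfrac34\,r^{4/3}(2y)^{2/3}+\tfrac14(2y)^2.
\]
Thus $D\le\frac34r^{4/3}(2y)^{2/3}$, which gives the first bound.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Since the masses sum to one, H\"older's inequality gives $\sum D\le\frac34(\sum Iv)^{2/3}$. Together with \eqref{eq:key1}, this proves \eqref{eq:main}.

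For $0<\kappa\le1$, bound the minimum in Lemma~\ref{lem:cell} by a weighted geometric mean:
\[
D\le I^{\frac{2-\kappa}{2+\kappa}}\big(\sqrt{Ip}\,v\big)^{\frac{2\kappa}{2+\kappa}}=(Iv^\kappa)^{\frac2{2+\kappa}}p^{\frac\kappa{2+\kappa}}.
\]
By H\"older's inequality,
\begin{equation}
\sum_{A\in\pi_k}D(A)\le\Big(\sum_{A\in\pi_k}I(A)v(A)^\kappa\Big)^{2/(2+\kappa)}.\label{eq:holder}
\end{equation}
Taking $\kappa=\alpha$ and using \eqref{eq:key2} proves \eqref{eq:general}.

If $\var(Y\mid\bX)\ge\sigma_0^2$, then $I\ge\sigma_0^2p$. Therefore $D\le I\min\{1,v/\sigma_0\}\le I(v/\sigma_0)^\kappa$. The two remaining claims follow from \eqref{eq:key1} with $\kappa=1$ and from \eqref{eq:key2} with $\kappa=\alpha$.
\end{proof}

\subsection{Proofs of Example \ref{ex:eq} and Theorem \ref{thm:lower}}\label{app:lower}

\paragraph{Reduction to one dimension.}
Let $X_1,\dots,X_{d-1}$ be uniform on $[0,1]$ and independent of each other and of $(X_d,Y)$. The impurity of a cell is the impurity of its last side, multiplied by the probability of its other sides. Hence the cuts in coordinate $d$ are minimax cuts for $(X_d,Y)$. Exactly $q$ of the first $k$ levels use this coordinate. So it suffices to treat $d=1$ at depth $q$.

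\paragraph{Blocks.}
In all our examples, $Y\ne0$ a.s. Call a set $S$ of positive mass a \emph{block} if $\E[Y\bone_{\{X\in S\}}]=0$. On a block the unique optimal constant is $0$. So $I(S)=\E[Y^2\bone_{\{X\in S\}}]$ in regression, and $I(S)=p(S)\log2$ in classification. In both cases, impurity is additive over disjoint blocks.

Adding a disjoint set of positive mass to a block strictly increases its impurity. Indeed, a non-zero constant does worse on the block, and the constant $0$ has positive loss on the added set. Consequently, \emph{a cut into two blocks of equal impurity is the only minimax cut}, up to null sets.

For $Y=W_r(X)$ with $X$ uniform, every dyadic interval of length at least $2^{-r}$ is a block, with impurity proportional to its length. The first $r$ levels therefore cut at midpoints, and the prediction remains $0$. This justifies Example~\ref{ex:eq}. Below, $W_r$ on another interval means its affine rescaling to that interval.

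\paragraph{Case (i).}
Let $r=\lceil q/3\rceil$ and $m=2r$. Divide $[0,1]$ into consecutive intervals $B_1,\dots,B_m,B$, where $B_i$ has length $a2^{-i/3}$ and $B$ has length $a$. Since $\sum_{i\ge1}2^{-i/3}<4$, we have $a\ge1/5$. Let $g_*=2^{-i/3}W_0$ on $B_i$, and $g_*=2^{-r}W_r$ on $B$. Then
\[
\n{g_*}_{\mathrm{TV}}\le4\sum_i2^{-i/3}+4\le20.
\]
These intervals are blocks, with $I(B_i)=a2^{-i}$ and $I(B)=a2^{-m}$. So $B_i$ has the same impurity as everything to its right. The first $m$ levels remove $B_1,\dots,B_m$ one at a time, and the next $r$ levels bisect $B$ repeatedly. Since $q\le m+r$, the prediction at depth $q$ is $0$ on $B$. The error is at least $a4^{-r}\ge2^{-2q/3}/20$.

\paragraph{Case (ii).}
Let $X$ be uniform and $Y\in\{\pm1\}$. Let $g_*=W_0/2$ on $B=[1-2^{-q},1]$, and $g_*=0$ elsewhere. The cell containing $B$ is bisected $q$ times, each time into two blocks of equal impurity. The prediction on $B$ is $0$, and the error is $2^{-q}/4$.

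\paragraph{A Fibonacci chain.}
Let $f_1=f_2=1$ and $f_{n+2}=f_{n+1}+f_n$, so that $f_n\le\phi^{n-1}$. Suppose that $X$ has atoms $a_1<\dots<a_m$ and is otherwise uniform on an interval $B$ to their right. Suppose also that all of these are blocks, with
\[
I(\{a_i\})=f_{m+2-i}\,\ee,\qquad I(B)=\ee.
\]
Then $A_i=\{a_i,\dots,a_m\}\cup B$ has impurity $(f_{m+4-i}-1)\ee$. Put $A_{m+1}=B$.

The cut of $A_i$ into $\{a_i\}$ and $A_{i+1}$ has larger child impurity $(f_{m+3-i}-1)\ee$. For $i<m$, every other cut has a child containing both $a_i$ and $a_{i+1}$, whose impurity is at least $f_{m+3-i}\,\ee$. For $i=m$, the two children are blocks of equal impurity. Hence the first $m$ levels remove the atoms one at a time.

\paragraph{Case (iii).}
Let $r=\lceil\alpha(q+3)/(2+\alpha)\rceil+1$ and $m=\lfloor2r/\alpha\rfloor-2$. Then $m\ge1$ and $m+r\ge q$. Give $B$ mass $1/2$ and let $Y=2^{-r}W_r$ there, so that $\ee=4^{-r}/2$. Share the remaining mass among the atoms in proportion to $f_{m+2-i}$. On each atom let $Y=\pm y$ with equal probabilities, where
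\[
y^2=4^{-r}(f_{m+3}-2)\le4^{-r}\phi^{m+2}\le1.
\]
This is a Fibonacci chain, and $\n{g_*}_{\mathrm{TV}}\le4$. The prediction on $B$ remains $0$ up to depth $m+r$. The error is therefore $4^{-r}/2\ge c\,2^{-2\alpha q/(2+\alpha)}$.

\paragraph{Case (iv).}
Let $m=q$ and $Y\in\{\pm1\}$. Give $a_i$ and $B$ masses proportional to $f_{m+2-i}$ and $1$. Let $g_*=W_0/2$ on $B$, and $g_*=0$ elsewhere. This is a Fibonacci chain. The prediction on $B$ at depth $q$ is $0$, and $p(B)=1/(f_{q+3}-1)\ge\phi^{-q-2}$. The error is $p(B)/4\ge c\,2^{-\alpha q}$.\qed

\subsection{Proofs of Theorems \ref{thm:oracle} and \ref{thm:prune}}

Each estimator is bounded by $\max_i|Y_i|$. By enlarging the constants, we may therefore assume that $N$ is large. Let
\[
U=\n{g_*}_\infty+1+\sigma\sqrt{8\log N}.
\]
Let $Y'$ be $Y$ clipped to $[-U,U]$, and put $m(\bx)=\E[Y'\mid\bX=\bx]$. The tail assumption gives
\[
\p(Y\ne Y')\le2N^{-4},\qquad\n{m-g_*}^2\le\E[(Y-Y')^2]\le4\sigma^2N^{-4}.
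\]
Hats refer to the empirical law of the points $(\bX_i,Y_i')$. We write
\[
\hat R(f)=\hat\E[(Y'-f)^2],\qquad\hat I_m(A)=\min_c\hat\E[(m-c)^2\bone_A].
\]

\paragraph{Step I: a good event.}
There is an event $\Omega$ of probability at least $1-CN^{-3}$ on which the following hold.
\begin{enumerate}
\item[(E1)] $Y_i=Y_i'$ for all $i$.
\item[(E2)] Every axis-aligned tree function $f$ with $L\le N$ leaves and $|f|\le U$ satisfies
\[
\tfrac34\n{f-m}^2\le\hat R(f)-\hat R(m)+\lambda L.
\]
\item[(E3)] Every cell $A$ satisfies $\hat I(A)-\hat\E[(Y'-m)^2\bone_A]\le2\hat I_m(A)+\lambda$.
\item[(E4)] If $\var(Y\mid\bX)\ge\sigma_0^2$, every cell $A$ satisfies $\hat p(A)\le\Lambda_N(\hat I(A)+1/N)$.
\end{enumerate}
Statement (E1) follows from a union bound.

For (E2) we use Theorem 11.4 of \citet{gkkw}, with its parameter $\epsilon$ equal to $1/4$. It says the following. Let $|Y'|\le U$ with $U\ge1$, let $\mathcal F$ be a class of functions bounded by $U$, and let $a,b>0$. Then
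\[
\p\Big(\exists f\in\mathcal F:\ \tfrac34\n{f-m}^2\ge\hat R(f)-\hat R(m)+\tfrac{a+b}4\Big)\le14\,\mathcal N\Big(\frac b{80U}\Big)e^{-c_0aN/U^4}.
\]
Here $c_0>0$ is absolute, and $\mathcal N(r)$ is the largest covering number of $\mathcal F$ at radius $r$ in an empirical $L^1$ norm on $N$ points.

Take $a=\lambda L$ and $b=1/N$. Trees with $L\le N$ leaves partition $N$ given points in at most $(dN(N+1))^L$ ways. Discretizing the leaf values gives $\mathcal N\le(CN^4)^L$. Since $aN/U^4\ge L(\log N)^2/C$, a union bound over $L$ proves (E2).

For (E3) and (E4), condition on the design. Cells select at most $(N+1)^{2d}$ different subsets of the sample. Let $\bar m$ be the empirical mean of $m$ on $A$. Using $\bar m$ as a competitor in the definition of $\hat I(A)$ gives
\[
\hat I(A)-\hat\E[(Y'-m)^2\bone_A]\le\hat I_m(A)+2\hat\E[(Y'-m)(m-\bar m)\bone_A].
\]
By Hoeffding's inequality, the last term is at most $2(\lambda\hat I_m(A))^{1/2}\le\lambda+\hat I_m(A)$, except with probability $e^{-N\lambda/(2U^2)}$. A union bound proves (E3).

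For (E4), apply Markov's inequality to $\E[(Y-Y')^2\mid\bX]$. It shows that $\var(Y_i'\mid\bX_i)\ge\sigma_0^2/4$ for all $i$, except with probability $CN^{-3}$. Consider a cell with $n\ge(\log N)^3$ observations, and group them into $\lfloor n/2\rfloor$ disjoint pairs. Then
\[
N\hat I(A)\ge\sum_{\text{pairs }\{i,i'\}}\tfrac12(Y_i'-Y_{i'}')^2.
\]
The summands are independent, lie in $[0,2U^2]$, and have means at least $\sigma_0^2/4$. By Chernoff's bound, the sum is at least $n\sigma_0^2/24$, except with probability $e^{-(\log N)^2/C}$. A union bound gives $\hat p(A)\le24\hat I(A)/\sigma_0^2+(\log N)^3/N$ for all cells.

\paragraph{Step II: passing to expectations.}
Let $\tilde g$ be either estimator, and suppose that
\begin{equation}
\tfrac34\,\E\big[\n{\tilde g-m}^2\bone_\Omega\big]\le K\n{g-m}^2+\Delta\label{eq:pass}
\end{equation}
with $K\in\{1,4\}$. Use $(x+y)^2\le\frac65x^2+6y^2$ twice to replace $m$ by $g_*$. The complement of $\Omega$ contributes at most $C/N$, by the Cauchy--Schwarz inequality and $\E[\max_iY_i^4]\le CN$. Since $\frac43(\frac65)^2<2$, we obtain
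\[
\E\n{\tilde g-g_*}^2\le2K\n{g-g_*}^2+2\Delta+C/N.
\]
It remains to prove \eqref{eq:pass}. From now on we work on $\Omega$.

\paragraph{Step III: the empirical partition.}
Suppose that $\bX$ is marginally atomless. Almost surely, each set $A_{=z}$ contains at most one observation. Adding one observation raises the impurity by at most $4U^2/N$. By Lemma~\ref{lem:cross}, the larger child impurity $u$ of a cut therefore satisfies
\[
2u\le\hat I(A_{\ge z})+\hat I(A_{<z})+4U^2/N\le\hat I(A)+4U^2/N.
\]
Uncut cells have impurity zero. By induction, for $2^k\le N$,
\begin{equation}
\max_{A\in\pi_k}\hat I(A)\le2^{-k}U^2+4U^2/N\le5U^22^{-k},\qquad\sum_{A\in\pi_k}v(A)\le2^{k-q}V.\label{eq:emp}
\end{equation}
The second bound holds because $\sum_Av_j(A)$ does not increase at levels that cut coordinate $j$, and at most doubles at the others.

Let $\kappa=1$ if $\bX$ is marginally atomless, and $\kappa=\alpha$ otherwise. By \eqref{eq:emp} in the first case, and by \eqref{eq:key2} for the empirical law in the second,
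\begin{equation}
\sum_{A\in\pi_k}\hat I(A)v(A)^\kappa\le\Lambda_N(2^{-q}V)^\kappa.\label{eq:empkey}
\end{equation}

\paragraph{Step IV: proof of Theorem \ref{thm:oracle}.}
We claim that
\[
\hat R(\hat g_k)-\hat R(g)\le\Lambda_N(2^{-q}V)^\gamma+2^k/N.
\]
For $\gamma=2\kappa/(2+\kappa)$, this follows from \eqref{eq:holder} and \eqref{eq:empkey}. For $\gamma=\kappa$, the noise is non-degenerate and (E4) applies. Cells with $\hat I\le1/N$ contribute at most $2^k/N$ in total. The other cells have $\hat p\le\Lambda_N\hat I$, so Lemma~\ref{lem:cell} gives $\hat D\le\Lambda_N\hat Iv^\kappa$. The claim again follows from \eqref{eq:empkey}.

Now apply (E2) with $L\le2^k$. The variable $\hat R(g)-\hat R(m)$ has mean $\n{g-m}^2$ and is at least $-4U^2$. So its expectation over $\Omega$ is at most $\n{g-m}^2+4U^2\p(\Omega^c)$. This proves \eqref{eq:pass} with $K=1$ and $\Delta=\Lambda_N(2^{-q}V)^\gamma+\Lambda_N2^k/N$.

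\paragraph{Step V: proof of Theorem \ref{thm:prune}.}
Consider the subtree obtained by descending from the root and stopping at the first cell with $\hat p(A)v(A)^2\le\lambda$, or at a leaf of the full tree. Let $\mathcal T$ be its set of leaves. By (E2) and the definition of $\hat g$,
\[
\tfrac34\n{\hat g-m}^2\le\sum_{A\in\mathcal T}\Big(\hat I(A)-\hat\E[(Y'-m)^2\bone_A]+\lambda\Big).
\]
We have $\hat I_m(A)\le2\hat\E[(m-g)^2\bone_A]+\hat p(A)v(A)^2/2$. If $\hat p(A)v(A)^2\le\lambda$, then (E3) bounds the summand by $4\hat\E[(m-g)^2\bone_A]+3\lambda$. Every other $A\in\mathcal T$ is a leaf of the full tree. By \eqref{eq:emp} it has $\hat I(A)\le10U^2/N\le\lambda$, so its summand is at most $2\lambda$.

Let $n_k$ be the number of cells of $\pi_k$ with $\hat pv^2>\lambda$. A binary tree has one more leaf than it has internal nodes. Hence
\[
\tfrac34\n{\hat g-m}^2\le4\hat\E[(m-g)^2]+3\lambda\Big(1+\sum_{k<\log_2N}n_k\Big).
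\]
By H\"older's inequality and \eqref{eq:emp},
\[
\lambda n_k\le\lambda^{2/3}\sum_{A\in\pi_k}\hat p^{1/3}v^{2/3}\le(\lambda2^{k-q}V)^{2/3}\le\Lambda_N(N^{-1/d}V)^{2/3},
\]
since $2^{k-q}\le2N^{1-1/d}$.

If the noise is non-degenerate, (E4) and \eqref{eq:emp} give $\hat p\le\Lambda_N2^{-k}$ on $\pi_k$. For $d\ge2$ we have $2^{k/2-q}\le2N^{1/2-1/d}$, and so
\[
\lambda n_k\le\lambda^{1/2}\sum_{A\in\pi_k}\hat p^{1/2}v\le\Lambda_NN^{-1/2}2^{k/2-q}V\le\Lambda_NN^{-1/d}V.
\]
Summing over $k$ and taking expectations proves \eqref{eq:pass} with $K=4$ and the stated remainders.\qed

\subsection{Proof of the result in Section \ref{sec:forest}}

\begin{proof}[Proof of Theorem \ref{thm:forest}]
By Jensen's inequality, it suffices to treat one tree. Put
\[
\Psi_j(k)=\sum_{A\in\pi_k}p(A)^{1/3}\big(I(A)v_j(A)\big)^{2/3}.
\]
A cut in another coordinate does not increase the contribution of a cell, by H\"older's inequality applied to $p^{1/3}I^{2/3}$. A cut in coordinate $j$ multiplies it by at most $2^{-2/3}$, by Lemma~\ref{lem:cross} and H\"older's inequality applied to $p^{1/3}v_j^{2/3}$. Hence
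\[
\E[\Psi_j(k)]\le\big(1-(1-2^{-2/3})\rho_j\big)^k(\var(Y)V_j)^{2/3}.
\]
By Lemma~\ref{lem:cell} and $v^{2/3}\le\sum_jv_j^{2/3}$, the excess risk is at most $\frac34\sum_j\Psi_j(k)$.
\end{proof}

\subsection{Proof of the result in Section \ref{sec:class}}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $D(A)=I(A)-\E[\log(1+e^{-Yg(\bX)})\bone_{\{\bX\in A\}}]$, so that $D(A)\le I(A)$. Suppose that $I(A)>0$, and write $\eta=\eta_A$ and $t_0=\log(\eta/(1-\eta))$. The loss $t\mapsto\log(1+e^{-Yt})$ is convex, and its derivative at $t_0$ is $\eta-\bone_{\{Y=1\}}$. Therefore
\[
D(A)\le\E\big[(\bone_{\{Y=1\}}-\eta)(g(\bX)-t_0)\bone_{\{\bX\in A\}}\big].
\]
The right side is $p(A)\eta(1-\eta)$ times the difference between the means of $g(\bX)$ in the two classes on $A$. It is thus at most $p(A)\eta(1-\eta)v(A)$.

Next we use the classical bound $h(\eta)\ge4\log2\cdot\eta(1-\eta)$. It follows from
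\[
h\Big(\frac{1+t}2\Big)=\log2-\sum_{n\ge1}\frac{t^{2n}}{2n(2n-1)}\ge(1-t^2)\log2.
\]
We conclude that
\[
D(A)\le I(A)\min\Big\{1,\frac{v(A)}{4\log2}\Big\}\le I(A)v(A)^\alpha.
\]
Summing over $\pi_k$ and applying \eqref{eq:key1} and \eqref{eq:key2} proves (i) and (ii).

For the constant, take the law in Example~\ref{ex:eq} and $g(\bx)=aW_q(x_d)$ with $a\downarrow0$. By Appendix~\ref{app:lower}, $g_k=0$. Hence $\mathcal L(g_k)-\mathcal L(g)=a/2+O(a^2)$, while the remainder in (i) is at most $a/2$.

For the exponents, take the laws in cases (ii) and (iv) of Appendix~\ref{app:lower}. There the impurity of a block is proportional to its mass under both losses, so the same cuts are made and $g_k=0$ on $B$. Let $g$ be the true log-odds. It equals $(\log3)W_0$ on $B$ and $0$ elsewhere, so $\n g_{\mathrm{TV}}\le4\log3<5$. Then
\[
\mathcal L(g_k)-\mathcal L(g)=p(B)\big(\log2-h(1/4)\big).
\]
In case (ii) we have $p(B)=2^{-q}$, and in case (iv) we have $p(B)\ge\phi^{-2}2^{-\alpha q}$.
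\end{proof}

\end{document}
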